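\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Ma}{M^{\alpha(\cdot)}}
\newcommand{\pq}{{p(\cdot)\to q(\cdot)}}
\newcommand{\Ac}{[1]_{A^{\alpha(\cdot)}_{p(\cdot),q(\cdot)}}}
\newcommand{\Nc}{[1]_{N^{\alpha(\cdot)}_{p(\cdot),q(\cdot)}}}
\newcommand{\Aa}{[1]_{A_{1/\alpha(\cdot)}}}
\newcommand{\Ainf}{\mathcal{A}_\infty}

\title[Optimal bounds with variable fractionality]{Optimal bounds for the maximal operator with variable fractionality}
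\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We sharpen the $L^{p(\cdot)}$-to-$L^{q(\cdot)}$ estimate of Gon\c{c}alves and Oikari for the maximal operator $\Ma$ with variable fractionality. The cubic dependence on the Muckenhoupt constant of $1/\alpha(\cdot)$ is removed, so that $\alpha(\cdot)$ need only be measurable, and the restriction $p(\cdot)\le q(\cdot)$ is replaced by a necessary integral condition. Examples show that each remaining factor has the optimal power. The resulting criterion stays valid when the two maximal function hypotheses are relaxed to Lerner's $\Ainf$ condition on $p'(\cdot)$ and $q(\cdot)$, and it fails if either of these is dropped. The proofs transfer the problem to $L^1$ by means of harmonic averages of the exponents.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
For $1<p_-\le p_+<\infty$, the boundedness of the Hardy--Littlewood maximal operator $M$ on $L^{p(\cdot)}(\R^n)$ is by now well understood. The finiteness of
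\[
[1]_{A_{p(\cdot)}}:=\sup_B|B|^{-1}\|1_B\|_{p(\cdot)}\|1_B\|_{p'(\cdot)},
\]
where $B$ runs over all balls, is necessary. By Kopaliani \cite{Kop} it is sufficient for exponents that are constant near infinity, and the same is true under the decay condition of Nekvinda \cite{Nek}; see \cite[Theorem 4.52]{CF}. Characterizations without any decay were given by Diening \cite{Die}, by Lerner \cite{LerA,LerI} and by Gon\c{c}alves--Oikari--Roberts \cite{GOR}.

Less is known off the diagonal. Fractional maximal operators were treated under log-H\"older continuity by Capone--Cruz-Uribe--Fiorenza \cite{CCF} and, for variable orders, by Pastrana--Riveros--Vidal \cite{PRV}, among others. Necessary conditions are due to Cruz-Uribe--Roberts \cite{CR}. For measurable $\alpha(\cdot):\R^n\to[0,1]$, Gon\c{c}alves and Oikari \cite{GO} introduced
\[
\Ma f:=\sup_B|B|^{\av{\alpha}_B}\av{|f|}_B1_B,\qquad \av{f}_B:=\frac1{|B|}\int_Bf,
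\]
and the three-exponent Muckenhoupt constant
\[
\Ac:=\sup_B|B|^{\av{\alpha}_B-1}\|1_B\|_{q(\cdot)}\|1_B\|_{p'(\cdot)}.
\]
Their main result \cite[Theorem 1.1]{GO} states that, if $1<p(\cdot)\le q(\cdot)<\infty$, then
\begin{equation}\label{eq:GO}
\Ac\lesssim\|\Ma\|_\pq\lesssim_n\Ac\,\Aa^3\,\|M\|_{p(\cdot)}\|M\|_{q'(\cdot)}.
\end{equation}
Here $\|M\|_{s(\cdot)}$ is the operator norm on $L^{s(\cdot)}$. We know of no stronger estimate of this type. In this article we determine the best power of every factor in \eqref{eq:GO}, remove the order relation between the exponents, and weaken the hypotheses that remain.

\subsection{Main results}
Write $s_B:=\av{1/s}_B^{-1}$ for the harmonic mean of an exponent. The balls with $q_B<p_B$ are accounted for by
\begin{equation}\label{eq:N}
\Nc:=\inf\biggl\{K>0:\int\sup_{B:\,q_B<p_B}\Bigl(\frac{|B|^{\av{\alpha}_B}}{K}\Bigr)^{\frac{p_Bq_B}{p_B-q_B}}1_B(x)\ud x\le1\biggr\},
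\end{equation}
where $\sup\emptyset=0$ and $\inf\emptyset=\infty$. This quantity is finite as soon as the integral converges for some $K$, and it vanishes if $p(\cdot)\le q(\cdot)$.

\begin{theorem}\label{thm:main}
Let $p(\cdot),q(\cdot):\R^n\to(1,\infty)$ and $\alpha(\cdot):\R^n\to[0,1]$ be measurable. Then
\begin{align*}
\Ac+\Nc&\lesssim_n\|\Ma\|_\pq\\
&\lesssim_n\Bigl(\Ac+\Nc\Bigr)\|M\|_{p(\cdot)}\|M\|_{q'(\cdot)}.
\end{align*}
In particular, \eqref{eq:GO} holds without the factor $\Aa^3$.
\end{theorem}

The same proof improves the dyadic estimate \cite[Theorem 1.2]{GO}.

\begin{theorem}\label{thm:dyadic}
Theorem \ref{thm:main} holds, with absolute implicit constants, when Lebesgue measure and balls are replaced throughout by a $\sigma$-finite measure and an arbitrary dyadic collection of sets.
\end{theorem}

The lower bound shows that the power of $\Ac+\Nc$ is optimal. Since $\Aa$ could be removed, one may hope that a maximal function factor can be removed as well. In fact neither of their powers can be lowered, however the bound depends on the other quantities.

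\begin{theorem}\label{thm:sharp}
Let $n\ge1$ and $0<\theta<1$. Among the triples with $\frac32\le p(\cdot)\le q(\cdot)\le3$ and $\alpha(\cdot)=\frac1{p(\cdot)}-\frac1{q(\cdot)}$ one can find the following.
\begin{itemize}
\item A sequence along which $\Ac$, $\Aa$ and $\|M\|_{p(\cdot)}$ are bounded, $\|M\|_{q'(\cdot)}$ is finite, and $\|\Ma\|_\pq/\|M\|_{q'(\cdot)}^\theta\to\infty$.
\item A triple for which $\Ac$, $\Aa$ and $\|M\|_{p(\cdot)}$ are finite, but $\Ma:L^{p(\cdot)}\to L^{q(\cdot)}$ is unbounded.
\end{itemize}
Both assertions remain true with $\|M\|_{p(\cdot)}$ and $\|M\|_{q'(\cdot)}$ interchanged.
\end{theorem}

Thus some hypothesis is needed on each of $p(\cdot)$ and $q(\cdot)$. It need not be the boundedness of $M$. Following Lerner \cite{LerA}, we write $s(\cdot)\in\Ainf$ if there are $\sigma\in(0,1)$ and $C>0$ such that
\begin{equation}\label{eq:Ainf}
\Bigl\|\sum_Qu_Q1_Q\Bigr\|_{s(\cdot)}\le C\Bigl\|\sum_Qu_Q1_{E_Q}\Bigr\|_{s(\cdot)}
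\end{equation}
for all finite families of disjoint cubes, all $u_Q\ge0$ and all measurable $E_Q\subset Q$ with $|E_Q|\ge\sigma|Q|$. Lerner proved that, for $1<s_-\le s_+<\infty$, the operator $M$ is bounded on $L^{s(\cdot)}$ exactly when both $s(\cdot)$ and $s'(\cdot)$ lie in $\Ainf$. We need only one of these two conditions for each exponent.

\begin{theorem}\label{thm:Ainf}
In the setting of Theorem \ref{thm:main}, suppose that $p'(\cdot)$ and $q(\cdot)$ are bounded and belong to $\Ainf$. Then
\[
\|\Ma\|_\pq\sim\Ac+\Nc,
\]
with constants depending on $n$, $p(\cdot)$ and $q(\cdot)$, but not on $\alpha(\cdot)$.
\end{theorem}

\begin{remark}
Suppose that $M$ is bounded on $L^{s'(\cdot)}$. Then $s_+<\infty$ by \cite[Theorem 4.7.1]{DHHR}. Also $s(\cdot)\in\Ainf$, because by duality the averaging operators over disjoint cubes are uniformly bounded on $L^{s(\cdot)}$. Hence the finiteness of $\|M\|_{p(\cdot)}$ and $\|M\|_{q'(\cdot)}$ implies the hypotheses of Theorem \ref{thm:Ainf}. The converse is false: $\Ainf$ is invariant under multiplying the exponent by a constant, whereas the boundedness of $M$ is not \cite{Ler10}.

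By Theorem \ref{thm:sharp}, the criterion fails if either $\Ainf$ hypothesis is deleted. We do not characterize boundedness for arbitrary exponents outside this class.
\end{remark}

For the classical relation between the three exponents, the $\Ainf$ hypotheses restrict only the behaviour at infinity. We say that $s(\cdot)$ satisfies Nekvinda's condition if
\begin{equation}\label{eq:Nek}
c^{1/|s(\cdot)-s_\infty|}\in L^1(\R^n)\qquad\text{for some }c\in(0,1)\text{ and }s_\infty\in\R,
\end{equation}
where $c^{1/0}=0$. We obtain a three-exponent form of Kopaliani's theorem, with no local assumption on any exponent.

\begin{corollary}\label{cor:Kop}
Let $1<p_-\le p(\cdot)\le q(\cdot)\le q_+<\infty$, let both exponents satisfy \eqref{eq:Nek}, and let $\alpha(\cdot)=\frac1{p(\cdot)}-\frac1{q(\cdot)}$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Ma:L^{p(\cdot)}(\R^n)\to L^{q(\cdot)}(\R^n)$ is bounded;
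\item[(ii)] $\Ac<\infty$;
\item[(iii)] $p'(\cdot),q(\cdot)\in\Ainf$.
\end{enumerate}
\end{corollary}

In \cite{GO} the powers of $\Aa$ come from a sparse domination and from the passage between balls and cubes. We use neither step. Instead we compare $\sup_Bw_B^{1/s_B}1_B$ in $L^{s(\cdot)}$ with $\sup_Bw_B1_B$ in $L^1$ (Proposition \ref{prop:embed}). After this comparison each ball can be treated separately.

Proposition \ref{prop:embed} is modelled on the sparse Carleson embedding of \cite{GO}, but needs no disjointness. Integrable functions also govern the one-exponent criteria of \cite{GOR,LerI}. Conditions shaped like \eqref{eq:N} go back to Verbitsky's work \cite{Ver} on weighted inequalities with constant $q<p$.

\subsection{Plan of the paper}
Section \ref{sec:prelim} collects known tools and proves the embedding. Theorems \ref{thm:main} and \ref{thm:dyadic} are proved together in Section \ref{sec:bounds}, Theorem \ref{thm:Ainf} in Section \ref{sec:Ainf}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}. Appendix \ref{sec:app} contains the proof of Corollary \ref{cor:Kop}.

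\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
In Sections \ref{sec:prelim} and \ref{sec:bounds} the triple $(X,\mu,\mathcal B)$ is one of the following.
\begin{itemize}
\item $\R^n$ with Lebesgue measure and the family of open balls. Implicit constants may depend on $n$.
\item A $\sigma$-finite measure space with a dyadic collection, that is, a countable family of sets of finite positive measure, any two of which are nested or disjoint. Implicit constants are absolute.
\end{itemize}
Averages and maximal operators are formed with $\mu$ and $\mathcal B$. A function $\sup_{B}w_B1_B$ with $w_B\ge0$ is an increasing limit of maxima over finite subfamilies. For balls this follows from Lindel\"of's theorem, applied to the rational superlevel sets.

\subsection{Variable exponent Lebesgue spaces}
For measurable $s(\cdot):X\to[1,\infty)$, with essential bounds $s_-$ and $s_+$, let
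\[
\rho_{s(\cdot)}(f):=\int|f|^{s}\ud\mu,\qquad\|f\|_{s(\cdot)}:=\inf\{\lambda>0:\rho_{s(\cdot)}(f/\lambda)\le1\}.
\]
The value $\infty$ occurs only for the exponent $1/\alpha(\cdot)$. As in \cite{GO}, the integral over $\{s=\infty\}$ is then replaced by the essential supremum over that set.

We use the following standard facts \cite[Chapter 3]{DHHR}.
\begin{itemize}
\item $\|f\|_{s(\cdot)}\le1$ if and only if $\rho_{s(\cdot)}(f)\le1$, and then $\rho_{s(\cdot)}(f)\le\|f\|_{s(\cdot)}$.
\item If $\rho_{s(\cdot)}(f)\le C$ with $C\ge1$, then $\|f\|_{s(\cdot)}\le C^{1/s_-}$.
\item $\|fg\|_{s(\cdot)}\lesssim\|f\|_{s_1(\cdot)}\|g\|_{s_2(\cdot)}$ if $1/s=1/s_1+1/s_2$.
\item $\|f\|_{s(\cdot)}\sim\sup\{\int|fg|\ud\mu:\|g\|_{s'(\cdot)}\le1\}$.
\end{itemize}

\subsection{Harmonic means}
Note that $1/s_B+1/s'_B=1$, where $s'_B$ is the harmonic mean of $s'(\cdot)$. Jensen's inequality gives
\begin{equation}\label{eq:Jensen}
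c^{1/s_B}\le\av{c^{1/s}}_B,\qquad c\ge0.
\end{equation}
The next bounds are known, see \cite[Section 2]{GO}. We include the short proofs.

\begin{lemma}\label{lem:mean}
For $B\in\mathcal B$, $s(\cdot):X\to[1,\infty)$ and $c\ge0$,
\begin{gather}
\tfrac12\mu(B)^{1/s_B}\le\|1_B\|_{s(\cdot)}\le2\sup_{x\in B}\mu(B)^{1/s(x)},\label{eq:ind}\\
(c/2)^{s_B}\le\av{c^{s}}_B.\label{eq:power}
\end{gather}
The upper bound in \eqref{eq:ind} also holds if $s(\cdot)$ takes the value $\infty$.
\end{lemma}

\begin{proof}
For $\lambda=\|1_B\|_{s(\cdot)}$ we have $\mu(B)^{1/s}/\lambda\le1+\mu(B)\lambda^{-s}$. Averaging over $B$ and using \eqref{eq:Jensen} proves the lower bound in \eqref{eq:ind}. If $\lambda$ is the right side of \eqref{eq:ind}, each of $\{s<\infty\}$ and $\{s=\infty\}$ contributes at most $\frac12$ to $\rho_{s(\cdot)}(1_B/\lambda)$. This proves the upper bound.

Finally, $s(\cdot)$ has mean $s_B$ with respect to the probability measure $\frac{s_B}{\mu(B)}\frac{\mathrm d\mu}{s}$ on $B$. By Jensen's inequality, $c^{s_B}\le s_B\av{c^s/s}_B\le2^{s_B}\av{c^s}_B$.
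\end{proof}

\subsection{Maximal inequalities}
In both settings the Fefferman--Stein inequality \cite{FS}
\begin{equation}\label{eq:FS}
\int(Mh)^2g\ud\mu\le C_0\int h^2\,Mg\ud\mu,\qquad g,h\ge0,
\end{equation}
holds with a constant $C_0\ge1$. It depends only on $n$ for balls and is absolute in the dyadic case. For $m\ge1$ we write $M_{1/m}g:=M(|g|^{1/m})^m$.

On $\R^n$ we also need the following result. Its first assertion is due to Diening \cite[Theorem 8.1]{Die}, and its second to Cruz-Uribe--Fiorenza--Martell--P\'erez \cite{CFMP}.

\begin{theorem}\label{thm:Die}
Let $1<s_-\le s_+<\infty$. Then $M$ is bounded on $L^{s(\cdot)}(\R^n)$ if and only if it is bounded on $L^{s'(\cdot)}(\R^n)$, if and only if the operators $f\mapsto\sum_Q\av{|f|}_Q1_Q$ over finite families of disjoint cubes are uniformly bounded on $L^{s(\cdot)}(\R^n)$. In that case, for $1<m<\infty$,
\[
\Bigl\|\Bigl(\sum_k(Mf_k)^m\Bigr)^{1/m}\Bigr\|_{s(\cdot)}\lesssim_{m,s(\cdot)}\Bigl\|\Bigl(\sum_k|f_k|^m\Bigr)^{1/m}\Bigr\|_{s(\cdot)}.
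\]
\end{theorem}

\subsection{Embeddings of suprema}

\begin{proposition}\label{prop:embed}
Let $s(\cdot):X\to[1,\infty)$ be measurable, let $w_B\ge0$ for $B\in\mathcal B$, and put
\[
W:=\sup_Bw_B1_B,\qquad F:=\sup_Bw_B^{1/s_B}1_B.
\]
Then, for every $m\ge1$,
\begin{gather}
\int W\ud\mu\le C_0\,\rho_{s(\cdot)}(4F),\label{eq:embed1}\\
F\le M_{1/m}(W^{1/s}).\label{eq:embed2}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{eq:power} with $c=2w_B^{1/(2s_B)}$ we have $w_B^{1/2}\le\av{(4F)^{s/2}}_B$. Hence $W\le M((4F)^{s/2})^2$, and \eqref{eq:FS} with $g=1$ gives \eqref{eq:embed1}. By \eqref{eq:Jensen} with $c=w_B^{1/m}$ we have $w_B^{1/s_B}\le\av{W^{1/(ms)}}_B^m$, which gives \eqref{eq:embed2}.
\end{proof}

The individual exponents enter our upper bounds only through two constants.

\begin{definition}
Let $D_{p(\cdot)},E_{q(\cdot)}\in(0,\infty]$ be the least constants such that
\begin{align*}
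\|f\|_{p(\cdot)}\le1&\quad\Longrightarrow\quad\int\sup_B\Bigl(\frac{\av{|f|}_B}{D_{p(\cdot)}}\Bigr)^{p_B}1_B\ud\mu\le1,\\
\int\sup_Bw_B1_B\ud\mu\le1&\quad\Longrightarrow\quad\bigl\|\sup_Bw_B^{1/q_B}1_B\bigr\|_{q(\cdot)}\le E_{q(\cdot)}.
\end{align*}
\end{definition}

\begin{corollary}\label{cor:DE}
Let $p(\cdot),q(\cdot):X\to(1,\infty)$ be measurable and let $m\ge1$. Then
\[
D_{p(\cdot)}\lesssim\|M\|_{p(\cdot)},\qquad E_{q(\cdot)}\lesssim\|M\|_{q'(\cdot)},\qquad E_{q(\cdot)}\le\|M\|_{mq(\cdot)}^m.
\]
\end{corollary}

\begin{proof}
Let $\|f\|_{p(\cdot)}\le1$ and $D=4C_0\|M\|_{p(\cdot)}$. By \eqref{eq:embed1},
\[
\int\sup_B(\av{|f|}_B/D)^{p_B}1_B\ud\mu\le C_0\,\rho_{p(\cdot)}(4Mf/D)\le1.
\]
This is the first bound. Now form $W$ and $F$ with $s(\cdot)=q(\cdot)$ and assume $\int W\ud\mu\le1$. Then $G:=W^{1/q}$ satisfies $\|G\|_{q(\cdot)}\le1$, and the third bound is immediate from \eqref{eq:embed2}. For $g\ge0$, the estimates \eqref{eq:embed2} and \eqref{eq:FS} give
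\[
\int Fg\ud\mu\le\int M(G^{1/2})^2g\ud\mu\le C_0\int G\,Mg\ud\mu\lesssim\|M\|_{q'(\cdot)}\|g\|_{q'(\cdot)}.
\]
The second bound follows by duality.
\end{proof}

\section{Bounds for balls and dyadic collections}\label{sec:bounds}

Fix measurable $p(\cdot),q(\cdot):X\to(1,\infty)$ and $\alpha(\cdot):X\to[0,1]$, and abbreviate
\[
\lambda_B:=\mu(B)^{\av{\alpha}_B},\qquad\beta_B:=\frac1{p_B}-\frac1{q_B}\in(-1,1).
\]
For $K>0$ let $h_B:=(\lambda_B/K)^{1/|\beta_B|}$ if $\beta_B<0$, and $h_B:=0$ otherwise. The integrand in \eqref{eq:N} is $\sup_Bh_B1_B$, and
\begin{equation}\label{eq:hB}
\lambda_Bh_B^{\beta_B}=K\qquad\text{whenever }\beta_B<0.
\end{equation}

\subsection{Necessary conditions}

\begin{proposition}\label{prop:nec}
We have $\Ac+\Nc\lesssim\|\Ma\|_\pq$.
\end{proposition}

\begin{proof}
Assume that $\Ma$ is bounded. As in \cite{GO}, the bound for $\Ac$ follows from $\lambda_B\av{|f|}_B1_B\le\Ma f$ and duality.

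Let $K=8C_0\|\Ma\|_\pq$, and suppose that $\int\sup_Bh_B1_B\ud\mu>1$. Then there are a finite family $\mathcal F$ of sets with $\beta_B<0$ and a number $c\in(0,1)$ such that
\[
W:=\max_{B\in\mathcal F}w_B1_B,\qquad w_B:=ch_B,
\]
has integral $1$. The function $f:=W^{1/p}$ satisfies $\|f\|_{p(\cdot)}\le1$. On each $B\in\mathcal F$, by \eqref{eq:Jensen} and \eqref{eq:hB},
\[
\Ma f\ge\lambda_Bw_B^{1/p_B}=c^{\beta_B}Kw_B^{1/q_B}\ge Kw_B^{1/q_B}.
\]
Now \eqref{eq:embed1} gives $1=\int W\ud\mu\le C_0\,\rho_{q(\cdot)}(4\Ma f/K)\le\frac12$, a contradiction. Hence $\Nc\le K$.
\end{proof}

\subsection{Sufficient conditions}

\begin{proposition}\label{prop:suff}
We have
\[
\|\Ma\|_\pq\le8\Bigl(\Ac+\Nc\Bigr)D_{p(\cdot)}E_{q(\cdot)}.
\]
\end{proposition}

\begin{proof}
Assume that the right side is finite. Let $K>\Nc$ and $\|f\|_{p(\cdot)}\le1$, and set
\[
w_B:=\tfrac12\max\bigl\{(\av{|f|}_B/D_{p(\cdot)})^{p_B},\,h_B\bigr\}.
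\]
Then $\int\sup_Bw_B1_B\ud\mu\le1$, and in particular $w_B\le1/\mu(B)$. Sets with $w_B=0$ do not contribute to $\Ma f$. For the others,
\[
\lambda_B\av{|f|}_B\le2D_{p(\cdot)}\lambda_Bw_B^{1/p_B}=2D_{p(\cdot)}\bigl(\lambda_Bw_B^{\beta_B}\bigr)w_B^{1/q_B}.
\]
If $\beta_B\ge0$, we use $w_B\le1/\mu(B)$ and \eqref{eq:ind} to get
\[
\lambda_Bw_B^{\beta_B}\le\lambda_B\,\mu(B)^{-1}\mu(B)^{1/q_B}\mu(B)^{1/p'_B}\le4\Ac.
\]
If $\beta_B<0$, we use $w_B\ge h_B/2$ and \eqref{eq:hB} to get $\lambda_Bw_B^{\beta_B}\le2K$. Therefore
\[
\Ma f\le8\Bigl(\Ac+K\Bigr)D_{p(\cdot)}\sup_Bw_B^{1/q_B}1_B.
\]
The last supremum has $L^{q(\cdot)}$ norm at most $E_{q(\cdot)}$. It remains to let $K$ decrease to $\Nc$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:dyadic}]
Combine Propositions \ref{prop:nec} and \ref{prop:suff} with Corollary \ref{cor:DE}.
\end{proof}

\begin{remark}
The particular form of $\lambda_B>0$ played no role, so the same bounds hold for arbitrary positive coefficients. By Corollary \ref{cor:DE}, the factor $\|M\|_{q'(\cdot)}$ may also be replaced by $\|M\|_{mq(\cdot)}^m$ for any $m\ge1$. This variant is useful when $q_+=\infty$.
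\end{remark}

\section{Bounds under the $\Ainf$ condition}\label{sec:Ainf}

We return to $\R^n$. In this section implicit constants may depend on the exponent under consideration. The first lemma uses the halo enlargement argument known from the study of Tauberian conditions; compare \cite{HS}.

\begin{lemma}\label{lem:Ainf}
If $s(\cdot)\in\Ainf$ and $s_+<\infty$, then $M$ is bounded on $L^{ms(\cdot)}$ for some $m>1$. Moreover, for all $g_k\ge0$,
\begin{equation}\label{eq:vv}
\Bigl\|\sum_kM_{1/m}g_k\Bigr\|_{s(\cdot)}\lesssim\Bigl\|\sum_kg_k\Bigr\|_{s(\cdot)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma$ and $C$ be as in \eqref{eq:Ainf}. Take a finite family of disjoint cubes $Q$, numbers $u_Q\ge0$, and sets $E_Q\subset Q$ with $|E_Q|\ge t|Q|$, where $0<t<1$.

We first enlarge the sets $E_Q$. If $|E_Q|\ge\sigma|Q|$, let $\mathcal R_Q=\{Q\}$. Otherwise, shrinking $Q$ continuously towards an interior density point of $E_Q$ produces an open cube $R\subset Q$ which contains that point and satisfies $|E_Q\cap R|=\sigma|R|$. By the Vitali covering lemma there is a finite disjoint family $\mathcal R_Q$ of such cubes with $\sum_{R\in\mathcal R_Q}|R|\ge4^{-n}|E_Q|$.

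Put $E'_Q:=E_Q\cup\bigcup_{R\in\mathcal R_Q}R$. Then either $E'_Q=Q$ or
\[
|E'_Q|\ge\bigl(1+4^{-n}(1-\sigma)\bigr)|E_Q|.
\]
Applying \eqref{eq:Ainf} to the family $\bigcup_Q\mathcal R_Q$ gives
\[
\Bigl\|\sum_Qu_Q1_{E'_Q}\Bigr\|_{s(\cdot)}\le(1+C)\Bigl\|\sum_Qu_Q1_{E_Q}\Bigr\|_{s(\cdot)}.
\]
After $O(1+\log(1/t))$ repetitions every set has become the whole cube. Thus \eqref{eq:Ainf} holds for the original sets with a constant $O(t^{-\kappa})$, where $\kappa\ge1$ depends only on $n,\sigma,C$. Let $m=2\kappa$. Using the coefficients $u_Q^m$ and taking $m$-th roots, we obtain
\[
\Bigl\|\sum_Qu_Q1_Q\Bigr\|_{ms(\cdot)}\lesssim t^{-1/2}\Bigl\|\sum_Qu_Q1_{E_Q}\Bigr\|_{ms(\cdot)}.
\]

Given $f$, apply this with $u_Q=(f1_Q)^*(t|Q|)$, where $*$ denotes the decreasing rearrangement, and with $E_Q=Q\cap\{|f|\ge u_Q\}$. Since $\av{|f|}_Q=\int_0^1(f1_Q)^*(t|Q|)\ud t$, Minkowski's inequality yields
\[
\Bigl\|\sum_Q\av{|f|}_Q1_Q\Bigr\|_{ms(\cdot)}\lesssim\int_0^1t^{-1/2}\ud t\;\|f\|_{ms(\cdot)}.
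\]
Both conclusions now follow from Theorem \ref{thm:Die} for the exponent $ms(\cdot)$, with $f_k=g_k^{1/m}$.
\end{proof}

The next lemma controls the averages of $f\in L^{p(\cdot)}$, although $Mf$ need not belong to $L^{p(\cdot)}$.

\begin{lemma}\label{lem:D}
If $p'(\cdot)$ is bounded and belongs to $\Ainf$, then $D_{p(\cdot)}<\infty$.
\end{lemma}

\begin{proof}
Let $f\ge0$ with $\|f\|_{p(\cdot)}\le1$, and let $\mathcal F$ be a nonempty finite family of balls with $\av f_B>0$. By continuity there is $D>0$ such that
\[
W:=\max_{B\in\mathcal F}w_B1_B,\qquad w_B:=(\av f_B/D)^{p_B},
\]
has integral $1$. The integral decreases in $D$, so it suffices to bound $D$ independently of $f$ and $\mathcal F$.

For $k\in\mathbb Z$, the set $\Omega_k:=\{W>2^k\}$ is the union of the balls in $\mathcal F$ with $w_B>2^k$. Choose among them a disjoint family $\mathcal F_k$ with $|\Omega_k|\le3^n\sum_{B\in\mathcal F_k}|B|$. Let $g_k:=2^{k/p'}1_{\Omega_k}$, and let $m$ be given by Lemma \ref{lem:Ainf} for $p'(\cdot)$. For $B\in\mathcal F_k$ we have $D2^{k/p_B}\le\av f_B$, and so by \eqref{eq:Jensen}
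\[
D2^k|B|\le2^{k/p'_B}\int_Bf\le\av{g_k^{1/m}}_B^m\int_Bf\le\int_Bf\,M_{1/m}g_k.
\]
Since $W\le\sum_k2^k1_{\Omega_k}$, summing and then using H\"older's inequality and \eqref{eq:vv} gives
\[
D=D\int W\le3^n\int f\sum_kM_{1/m}g_k\lesssim\Bigl\|\sum_kg_k\Bigr\|_{p'(\cdot)}.
\]
The last sum is geometric, with $\sum_kg_k\le(1-2^{-1/(p')_+})^{-1}W^{1/p'}$. As $\|W^{1/p'}\|_{p'(\cdot)}\le1$, we conclude that $D\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Ainf}]
Lemma \ref{lem:D} gives $D_{p(\cdot)}<\infty$. Lemma \ref{lem:Ainf} and Corollary \ref{cor:DE} give $E_{q(\cdot)}<\infty$. Now apply Propositions \ref{prop:nec} and \ref{prop:suff}.
\end{proof}

\section{Optimality of the bounds}\label{sec:sharp}

Our exponents consist of many widely separated copies of a radial profile. Repeating a profile is a familiar way to separate the Muckenhoupt condition from boundedness; see \cite[Theorem 5.3.4]{DHHR} and \cite{LerI}. Here the slope of the profile and the number of copies are tuned so that $p(\cdot)$ remains good, while $q(\cdot)$ is good on every single ball but not on all copies at once.

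Throughout this section
\[
0<b\le\tfrac1{10},\qquad\delta:=b^2,\qquad\eps:=\delta^3,\qquad r:=2-\delta,
\]
and implicit constants depend only on $n$ and $b$. We write $[w]_{A_1}$ and $[w]_{A_r}$ for the classical Muckenhoupt constants of a weight. We use the weak type bound \cite{Muc}
\begin{equation}\label{eq:weak}
\int_{\{Mf>t\}}w\lesssim[w]_{A_r}\,t^{-r}\int|f|^rw.
\end{equation}

\subsection{Two auxiliary lemmas}
As in \cite{Die,Ler10}, we study an exponent $s(\cdot)$ through the weights $t^{s(\cdot)}$.

\begin{lemma}\label{lem:levels}
Let $s(\cdot)$ be $1$-Lipschitz with $|s-2|\le2\eps$. Suppose that for each $t\in(0,1)$ there is an exponent $s_t(\cdot)$ such that
\[
|s_t-2|\le2\eps,\qquad|\{s_t\ne s\}|\le t^{-2+3\delta},\qquad[t^{s_t}]_{A_r}\le K.
\]
Then $\|M\|_{s(\cdot)}\lesssim K^{1/r}$.
\end{lemma}

\begin{proof}
Note that $K\ge1$. Let $f\ge0$ with $\rho_{s(\cdot)}(f)\le1$. Put $f_t:=f1_{\{f>t\}}$ and $\Omega_t:=\{Mf_t>t\}$. Since $\{Mf>2t\}\subset\Omega_t$,
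\[
\rho_{s(\cdot)}(Mf)\lesssim\sum_{t\in2^{\mathbb Z}}\int_{\Omega_t}t^{s}.
\]

Let $t\ge1$. A ball with $\av{f_t}_B>t$ has $|B|\le1/t$. By the Lipschitz condition, $t^s$ is then comparable to a constant on $5B$. The Vitali covering lemma gives
\[
\int_{\Omega_t}t^s\lesssim\int f_t\,t^{s-1}\le\int f_t^r\,t^{s-r}.
\]

Let $t<1$ and $S_t:=\{s_t\ne s\}$. By \eqref{eq:weak} for the weight $t^{s_t}$,
\[
\int_{\Omega_t}t^s\le|S_t|t^{2-2\eps}+\int_{\Omega_t}t^{s_t}\lesssim t^\delta+K\int f_t^r\,t^{s-r}+Kt^{\delta-2\eps}\int_{S_t}f^r.
\]
Distinguishing the cases $f\le t^{1-\delta}$ and $f>t^{1-\delta}$, we see that
\[
f^r\le t^{2-3\delta}+t^{-(1-\delta)(\delta+2\eps)}f^s.
\]
Hence $t^{\delta-2\eps}\int_{S_t}f^r\le2t^{\delta^2-4\eps}\le2t^{\delta^2/2}$.

Finally, $s-r\ge\delta/2$ gives $\sum_{t\in2^{\mathbb Z}}f_t^r\,t^{s-r}\lesssim f^s$. Summing over $t$ we obtain $\rho_{s(\cdot)}(Mf)\lesssim K$, and the claim follows because $s_-\ge r$.
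\end{proof}

Consider a finite or infinite sequence of balls $B_j$ with centres $z_j$ and prescribed measures $|B_j|\ge1$. We call these balls \emph{bumps}. We choose the centres successively, so far apart that the bumps are disjoint and
\begin{equation}\label{eq:sep}
|B|\ge(|B_1|+\dots+|B_j|)^2\quad\text{if a ball $B$ meets $B_j$ and some $B_i$ with $i<j$.}
\end{equation}
Let $S:=\bigcup_jB_j$ and $v_j(x):=|B(z_j,|x-z_j|)|$. By \eqref{eq:sep}, a ball $B$ meets only finitely many bumps, and $|B\cap S|\le|B|^{1/2}$ if it meets more than one.

\begin{lemma}\label{lem:A1}
Let $1\le a_j\le|B_j|$ and $0\le\gamma_j\le1-\delta/2$. Define
\[
w:=\bigl(|B_j|/\max\{v_j,a_j\}\bigr)^{\gamma_j}\ \text{ on }B_j,\qquad w:=1\ \text{ outside }S.
\]
Then $[w]_{A_1}\lesssim1$.
\end{lemma}

\begin{proof}
On a ball that meets no bump other than $B_j$, the weight is a multiple of $|x-z_j|^{-n\gamma_j}$, truncated above and below. These powers lie uniformly in $A_1$, and the truncation at most doubles the $A_1$ constant. If $B$ meets several bumps, then $\int_{B\cap S}w\le|B|$ by \eqref{eq:sep}, because $w\le|B_i|$ on $B_i$. Thus $\av w_B\le2$, while $w\ge1$ everywhere.
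\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
Let $L_0$ be sufficiently large in terms of $n$ and $b$, and let $\mathcal L$ be a nonempty set of integers $L\ge L_0$. For each $L\in\mathcal L$ take $\lceil e^{bL}\rceil$ bumps of measure $e^{(1+\eps)L}$. We say that these have \emph{level} $L$, and we write $L_j$ for the level of $B_j$. Define
\[
g:=\Bigl(\frac{\log v_j}{L_j}-1\Bigr)_+\ \text{ on }B_j,\qquad g:=\eps\ \text{ outside }S.
\]
Then $0\le g\le\eps$, and $g$ is $\frac12$-Lipschitz when $L_0$ is large. With $\eta:=1-2b$ and $\xi:=1-\delta$, set
\[
p:=2(1+\eta g),\qquad q:=2(1+\xi g),\qquad\alpha:=\frac1p-\frac1q.
\]
We have $2\le p\le q\le2+2\eps$, and both $\alpha$ and $1/p'$ are increasing $1$-Lipschitz functions of $g$. Let $p_\infty$ and $q_\infty$ be the values of the exponents outside $S$.

We apply Lemma \ref{lem:A1} with $a_j=e^{L_j}$, so that
\begin{equation}\label{eq:w}
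w=e^{\gamma_jL_j(\eps-g)}\quad\text{on }B_j.
\end{equation}

\emph{Step 1: $\|M\|_{p(\cdot)}\lesssim1$.}
Let $\tau_0:=1+b+3\delta$ and $0<t<1$, and write $t^2=e^{-\tau_jL_j}$. Let $S_t$ be the union of the bumps with $\tau_j>\tau_0$. If $L$ is the largest level occurring in $S_t$, then
\begin{equation}\label{eq:St}
|S_t|\le4e^{(1+b+\eps)L}\le e^{(1+b+\delta)L}\le e^{(1-3\delta/2)\tau_0L}\le t^{-2+3\delta}.
\end{equation}
Let $p_t:=p_\infty$ on $S_t$ and $p_t:=p$ elsewhere. Then $t^{p_t}=t^{p_\infty}w$ with $w$ as in \eqref{eq:w}. Here $\gamma_j=0$ for the bumps in $S_t$, and $\gamma_j=\eta\tau_j\le\eta\tau_0\le1-b/2$ for the others. Lemmas \ref{lem:A1} and \ref{lem:levels} give the claim.

\emph{Step 2: if $\mathcal L=\{L\}$, then $\|M\|_{q'(\cdot)}\lesssim e^{(b/2+3b^2)\eps L}$.}
We apply Lemma \ref{lem:levels} to $s=q'$. Write $t^2=e^{-\tau L}$. If $\tau>\tau_0$, take the constant exponent $s_t=q_\infty'$, which is allowed by \eqref{eq:St}.

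If $\tau\le\tau_0$, take $s_t=q'$, and let $w$ be given by \eqref{eq:w} with $\gamma_j=(1-\delta)\min\{\tau,1\}$. Since $q'/2=1-\xi g/(1+2\xi g)$, there is a constant $c>0$ with
\[
t^{q'}=c\,w^{1-r}e^{Lg\psi},\qquad\psi:=\frac{\tau\xi}{1+2\xi g}-(1-\delta)^2\min\{\tau,1\}\in[0,b+5\delta].
\]
We have $[w^{1-r}]_{A_r}\le[w]_{A_1}^{r-1}\lesssim1$, and therefore $[t^{q'}]_{A_r}\lesssim e^{(b+5\delta)\eps L}$. The claim follows from $(b+5\delta)/r\le b/2+3b^2$.

\emph{Step 3: $\Ac+\Aa\lesssim1$.}
Let $|B|\ge1$ and $\bar g:=\sup_Bg$. We claim that
\begin{equation}\label{eq:star}
\av{|B|^{\xi(\bar g-g)}}_B\lesssim1.
\end{equation}
Suppose first that $B$ meets exactly one bump $B_j$ and that $|B|\le e^{(1+\delta/2)L_j}$. Then \eqref{eq:star} is the $A_1$ inequality on $B$ for the weight \eqref{eq:w} with $\gamma_j=\xi L_j^{-1}\log|B|\le1-\delta/2$. In all other cases $|B\cap S|\le|B|^{1-\eps}$, and the average in \eqref{eq:star} is at most $2$. This proves the claim.

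By Jensen's inequality, \eqref{eq:star} implies $(\bar g-\av g_B)\log|B|\lesssim1$. Hence
\begin{equation}\label{eq:supmean}
\sup_B|B|^{1/s}\lesssim|B|^{1/s_B}\qquad\text{for }s=p'\text{ and }s=1/\alpha.
\end{equation}
With $\bar q:=\sup_Bq\ge q_B$, the bound \eqref{eq:star} also gives
\[
\rho_{q(\cdot)}(|B|^{-1/\bar q}1_B)=\av{|B|^{(\bar q-q)/\bar q}}_B\lesssim1.
\]
Together with \eqref{eq:ind}, these estimates show that
\[
\|1_B\|_{s(\cdot)}\lesssim|B|^{1/s_B}\qquad\text{for }s\in\{p',q,1/\alpha\}.
\]
For $|B|<1$ the same follows from \eqref{eq:ind}, because $1/s$ is Lipschitz. Since $1/p'+1/q=1-\alpha$, we obtain for all balls
\[
\|1_B\|_{1/(1-\alpha(\cdot))}\lesssim\|1_B\|_{p'(\cdot)}\|1_B\|_{q(\cdot)}\lesssim|B|^{1-\av\alpha_B},\qquad\|1_B\|_{1/\alpha(\cdot)}\lesssim|B|^{\av\alpha_B}.
\]
This bounds both constants.

\emph{Step 4: the lower bound.}
Fix $L\in\mathcal L$. Let $U$ be the union of the bumps of level $L$, and put
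\[
Tf:=\sum_{j:\,L_j=L}|B_j|^{\av\alpha_{B_j}}\av f_{B_j}1_{B_j},\qquad\text{so that }|Tf|\le\Ma f.
\]
Let $t:=|U|^{-1/p_\infty}$. Then $t^2\ge|U|^{-1}\ge e^{-\tau_0L}$. As in Step 1, on each bump of level $L$ we have $t^p\le t^{p_\infty}(|B_j|/v_j)^{1-b/2}$. Integrating gives $\rho_{p(\cdot)}(t1_U)\le2/b$, whence
\[
\|1_U\|_{p(\cdot)}\lesssim e^{(1+b+\eps)L/p_\infty}.
\]
By \eqref{eq:supmean}, $T1_U\gtrsim e^{(1+\eps)(1/p_\infty-1/q_\infty)L}$ on $U$. Moreover, $q=2$ on a subset of $U$ of measure at least $e^{(1+b)L}$. Hence $\|T\|_\pq\gtrsim e^{\nu L}$, where
\begin{align*}
\nu&:=(1+\eps)\Bigl(\frac1{p_\infty}-\frac1{q_\infty}\Bigr)+\frac{1+b}2-\frac{1+b+\eps}{p_\infty}\\
&\phantom{:}=\frac\eps2\Bigl(\frac{b\eta}{1+\eta\eps}-\frac{\delta}{1+\xi\eps}\Bigr)\ge\Bigl(\frac b2-2b^2\Bigr)\eps>0.
\end{align*}

\emph{Step 5: conclusion.}
Choose $b$ so small that $\theta(b/2+3b^2)<b/2-2b^2$. Taking $\mathcal L=\{L\}$ and letting $L\to\infty$ proves the first assertion. Taking for $\mathcal L$ all integers $L\ge L_0$ proves the second.

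Finally, replace the pair $(p,q)$ by $(q',p')$. This leaves $\alpha$ and both Muckenhoupt constants unchanged, and it interchanges the two maximal function norms. The kernel of $T$ is symmetric, so $\|T\|_{q'(\cdot)\to p'(\cdot)}\sim\|T\|_\pq$. This proves the interchanged assertions.\qed

\begin{remark}
The term $\Nc$ cannot be omitted from the upper bound in Theorem \ref{thm:main}. For each $L\ge L_0$ take $\lceil e^L\rceil$ bumps of level $L$, this time of measure $e^{\sqrt L}$. Let $p=2$ and $\alpha=0$, and set
\[
q:=2-L_j^{-1}\log\bigl(|B_j|/\max\{v_j,1\}\bigr)\ \text{ on }B_j,\qquad q:=2\ \text{ outside }S.
\]
Given $t\in(0,1)$, replace $q$ by $2$ on the bumps with $t<e^{-2L_j/3}$. Their total measure is at most $t^{-2+3\delta}$. Lemma \ref{lem:A1} with $a_j=1$ and $\gamma_j\le\frac23$, followed by Lemma \ref{lem:levels}, shows that $M$ is bounded on $L^{q(\cdot)}$. By Theorem \ref{thm:Die} it is bounded on $L^{q'(\cdot)}$.

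Next, $\av{|B|^{1-q/2}}_B\le e$ for every ball. Indeed, the integrand is at most $e$ if $|B|\le1$, or if $B$ meets only one bump $B_j$ and $|B|\le|B_j|^2$. In the remaining cases $|B\cap S|\le|B|^{1/2}$, and the average is at most $2$. Thus $\Ac\le e$.

On the other hand, the balls $\{v_j<1\}$ show that for $K\ge1$ the integral in \eqref{eq:N} is at least $\sum_{L\ge L_0}e^LK^{-4\sqrt L}=\infty$. So $\Nc=\infty$, and $\Ma$ is unbounded by Proposition \ref{prop:nec}.
\end{remark}

\appendix
\section{Exponents with decay at infinity}\label{sec:app}

We prove Corollary \ref{cor:Kop}. Large and small values are treated separately, as in the proofs of Kopaliani's theorem \cite{Kop,Ler10}. Implicit constants may depend on the exponents.

\begin{proof}[Proof of Corollary \ref{cor:Kop}]
Since $1-\av\alpha_B=1/p'_B+1/q_B$, the lower bound in \eqref{eq:ind} shows that (ii) is equivalent to
\begin{equation}\label{eq:single}
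\|1_B\|_{s(\cdot)}\lesssim|B|^{1/s_B}\qquad\text{for all balls $B$ and }s\in\{p',q\}.
\end{equation}
Assume (iii). Then $E_{s(\cdot)}<\infty$ for both exponents, by Lemma \ref{lem:Ainf} and Corollary \ref{cor:DE}. Testing with a single ball and $w_B=1/|B|$ gives \eqref{eq:single}, so Theorem \ref{thm:Ainf} gives (i). Proposition \ref{prop:nec} shows that (i) implies (ii). It remains to deduce $s(\cdot)\in\Ainf$ from \eqref{eq:single}.

Take finitely many disjoint cubes $Q$, sets $E_Q\subset Q$ with $|E_Q|\ge|Q|/2$, and numbers $u_Q\ge0$ with $\sum_Q\int_{E_Q}u_Q^s\le1$. By homogeneity it suffices to show that $\sum_Q\int_Qu_Q^s\lesssim1$.

\emph{Cubes with $u_Q\ge1$.}
Let $B$ be the ball circumscribed about $Q$, and put
\[
t:=|B|^{-1/s_B},\qquad u:=\min\{u_Q,\max\{1,t\}\},\qquad\varphi:=(s-s_B)\log u.
\]
By \eqref{eq:single}, $\av{t^{s-s_B}}_B=\rho_{s(\cdot)}(t1_B)\lesssim1$. Since $e^\varphi\le1+t^{s-s_B}$, it follows that $\av{e^\varphi}_B\lesssim1$. Also $\av{\varphi/s}_B=0$, so the positive and negative parts satisfy $\av{\varphi^-}_B\le s_+\av{\varphi^+}_B\lesssim1$. Jensen's inequality on $E_Q$ now gives
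\begin{equation}\label{eq:local}
\int_{E_Q}u^s\ge|E_Q|\,u^{s_B}e^{-\av{\varphi^-}_{E_Q}}\gtrsim|B|u^{s_B}\gtrsim\int_Qu^s.
\end{equation}
If $u<u_Q$, then $u\ge t$ and so $|B|u^{s_B}\ge1$. In that case \eqref{eq:local} yields $1\ge\int_{E_Q}u_Q^s\gtrsim u_Q/u$. Thus $u_Q\sim u$ in all cases, and $\int_Qu_Q^s\lesssim\int_{E_Q}u_Q^s$.

\emph{Cubes with $u_Q<1$.}
Condition \eqref{eq:Nek} forces $s_\infty\in[s_-,s_+]$. It passes from $p(\cdot)$ to $p'(\cdot)$, because $|p'-p_\infty'|\lesssim|p-p_\infty|$. Let $h:=c^{1/|s-s_\infty|}\in L^1$. For $0\le u\le1$, considering $u\le h$ and $u>h$ separately gives
\[
u^s\le c^{-1}u^{s_\infty}+h,\qquad u^{s_\infty}\le c^{-1}u^s+h.
\]
Consequently
\[
\int_Qu_Q^s\le2c^{-1}\int_{E_Q}u_Q^{s_\infty}+\int_Qh\lesssim\int_{E_Q}u_Q^s+\int_Qh.
\]
Summing over all cubes gives $\sum_Q\int_Qu_Q^s\lesssim1+\|h\|_{L^1}$, as required.
\end{proof}

\end{document}
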